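\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\varphi}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\wn}[1]{[\![#1]\!]}
\newcommand{\qed}{\hfill$\Box$\medskip}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\skw}{skew}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}

\begin{document}
\sloppy
\title{Singular and regular minimizers\\ for Cosserat continua}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{130mm}
{\small\noindent{\bf Abstract.} We show that minimizers of the geometrically
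nonlinear Cosserat energy can be singular. If the Poisson ratio is positive,
the couple modulus is small, and the exponent $p$ is $2$ or slightly larger,
there are smooth boundary data on a ball whose unique minimizer is
discontinuous at the center. On the other hand, we prove full interior
regularity for every $p\ge2$ under an explicit bound on the ratio of the
material constants. For $p=2$, any ratio below $5+2\sqrt6$ is allowed.\\[2mm]
{\bf MSC 2020.} 58E20; 74G40; 74B20.}
\end{minipage}
\end{center}

\section{Introduction and statement of results}

In Cosserat elasticity, the state of a body $\Omega\subset\R^3$ consists of a
deformation $\p:\Omega\to\R^3$ and an independent field of rotations
$R:\Omega\to SO(3)$. We study the energy
\[
J(\p,R):=\int_\Omega\Big(W(R^tD\p-I)+|DR|^p+(\p-x)\cdot f+R:M\Big)\,dx
\]
on $W^{1,2}(\Omega,\R^3)\times W^{1,p}(\Omega,SO(3))$. Here $p\ge2$, the
functions $f$ and $M$ are given forces and moments, and
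\[
W(A):=\mu_1|\dev\sym A|^2+\mu_c|\skw A|^2+\frac{\mu_2}3(\tr A)^2
\]
with $\mu_1,\mu_c,\mu_2>0$ and $\dev A=A-\frac13(\tr A)I$. We have normalized
the constants to be the eigenvalues of $W$. The normalization of $\mu_2$ in
\cite{Ga} is different, but each of our forms $W$ occurs there. The condition
$\mu_2>\mu_1$ says that the Poisson ratio is positive. Minimizers exist by work
of Neff \cite{Ne}.

Their regularity was first studied by Gastel \cite{Ga}, whom we quote in the
arXiv version. His Theorem~1.1 states that the singular set is discrete, and
that it is empty in three cases: (i) $p=2$ and $\mu_1=\mu_c=\mu_2$,
(ii) $2<p\le\frac{32}{15}$, (iii) $p\ge3$. He raises the question whether
minimizers can have singular points at all. His method is a reduction to
minimizing $p$-harmonic maps $B^3\to S^3$. These are regular for $p=2$ by
Schoen and Uhlenbeck \cite{SU}. After progress in \cite{Ga,MM,GMM}, the whole
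range $2<p<3$ has recently been settled by Mazowiecka, Mi\'skiewicz, and
Tokarczuk \cite{MMT}. For equal constants, Li and Wang \cite{LW} extended
(i) and (ii) to stable stationary solutions, and asked whether this remains true
for unequal ones. Singular critical points are constructed in \cite{Ga} and by
H\"usken \cite{Hu}, again for equal constants, where they cannot be minimizers.

All this suggests that minimizers are regular for all $p\ge2$ and all positive
constants. Our main result is that they are not.

\begin{theorem}[singular minimizers]\label{sing}
For every $k_0>1$ there is $\delta_0>0$ with the following property. Assume
$f\equiv0$, $M\equiv0$, and
\begin{equation}\label{par}
\mu_2\ge k_0\mu_1,\qquad 0<\mu_c\le\delta_0\mu_1,\qquad
2\le p\le2+\frac{\mu_c}{\mu_1}.
\end{equation}
Then there are $\rho>0$ and smooth functions $F,\theta$ on $(0,\rho]$, with
limits $F_0>0$ and $\theta_0\in(0,\frac\pi2)$ at $0$, such that
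\[
\p(x)=|x|^{1-p/2}F(|x|)\frac{x}{|x|},\qquad
R(x)=\mbox{the rotation about $\frac{x}{|x|}$ by the angle $\theta(|x|)$}
\]
is the unique minimizer of $J$ on $B_\rho$ for its boundary values. In
particular, $\p$ and $R$ are both discontinuous at $0$, and $\p$ is unbounded
if $p>2$.
\end{theorem}

This answers Gastel's question. Since minimizers are stable and stationary, it
also shows that the full regularity theorem of \cite{LW} does not extend to
arbitrary constants.

Moreover, Theorem~\ref{sing} contradicts case (ii) of \cite[Theorem~1.1]{Ga}
as stated, so let us locate the conflict. The monotonicity formula
\cite[Lemma~5.1]{Ga} uses that $W(R^tD\p)$ does not increase when the radial
derivative of $\p$ is deleted. This is true for equal constants, but
\[
W(\mathrm{diag}(1,1,-t))-W(\mathrm{diag}(1,1,0))
=-\tfrac43(\mu_2-\mu_1)\,t+O(t^2)
\]
is negative for small $t>0$ if $\mu_2>\mu_1$. For unequal constants, the
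reduction to $p$-harmonic maps therefore needs both an assumption and another
proof. Our second theorem provides them.

\begin{theorem}[full regularity]\label{reg}
Let $f,M\in L^\infty$ and
$\kappa:=\max\{\mu_1,\mu_c,\mu_2\}/\min\{\mu_1,\mu_c,\mu_2\}$. Assume that
$p\ge3$, or that $2\le p<3$ and
\begin{equation}\label{kosh}
\frac{\kappa-1}{\sqrt\kappa}<\frac{p\,(6-p)}{2\sqrt2\,(3-p)}.
\end{equation}
Then every minimizer of $J$ is in
$C^{1,\alpha}_{\rm loc}(\Omega,\R^3)\times C^{0,\alpha}_{\rm loc}(\Omega,SO(3))$
for all $\alpha\in(0,1)$.
\end{theorem}

For $p=2$, condition \eqref{kosh} reads $\kappa<5+2\sqrt6\approx9.9$, in place
of $\kappa=1$ in (i). The bound on $\kappa$ increases with $p$ and tends to
infinity as $p\nearrow3$. We do not determine the exact border between the two
theorems, and $\delta_0$ is not explicit. We also leave open whether the
singular set is discrete for all constants, since the proof of that in
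\cite{Ga} relies on the monotonicity formula.

The example comes from the limit $\mu_c/\mu_1\to0$, in which the constraint
$\sym(R^tD\p)=0$ appears. Under this constraint, $D\p$ has rank at most two,
and we show that its kernel defines a $W^{1,2}$-map to $S^2$ whose derivative
is controlled by $DR$. This makes a calibration possible, in the spirit of
Lin's proof \cite{Li} that $x/|x|$ is a minimizing harmonic map. We return to
positive $\mu_c$ by a compactness argument with an optimally chosen center,
which follows the pattern of Bianchi and Egnell \cite{BE}. The shape of $\p$
is that of De Giorgi's counterexample \cite{DG} for linear systems.
Theorem~\ref{reg} combines Koshelev's weighted estimates \cite{Ko} for such
systems with \cite{SU}, \cite{MMT}, and Gastel's lifting to $S^3$.

Section~\ref{s2} constructs the singular solution and expands the energy around
it. The limit problem is calibrated in Section~\ref{s3}, and its linearization
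is studied in Section~\ref{s4}. Theorem~\ref{sing} is proven in
Section~\ref{s5}, and Theorem~\ref{reg} in Section~\ref{s6}.

\section{A singular example}\label{s2}

Up to Section~\ref{s5}, we fix $k_0>1$ and assume $f\equiv0$, $M\equiv0$, and
\eqref{par}. We put $\delta:=\mu_c/\mu_1$, $k:=\mu_2/\mu_1$, and
$\beta:=\frac p2-1\in[0,\frac\delta2]$. We write $r=|x|$, $n=x/r$, and $[y]$
for the matrix of $y\times\cdot\,$. Further,
\[
T:=I-n\otimes n,\qquad N:=[n],\qquad
R_\theta:=n\otimes n+\cos\theta\,T+\sin\theta\,N.
\]
Our model pair is $(\p_*,R_*):=(n,R_{\pi/2})$. It satisfies
\begin{equation}\label{model}
D\p_*=\frac Tr,\qquad R_*^tD\p_*=-\frac Nr,\qquad
-2\Delta R_*=\frac{8\,n\otimes n-4T+4N}{r^2}.
\end{equation}
We fix a radial $\chi\in C_c^\infty(B_1,[0,1])$ with $\chi=1$ on $B_{1/2}$, and
let $\chi_L:=\chi(\cdot/L)$. Unlabeled norms are those of $L^2$.

With $A:=R^tD\p$ and
\begin{equation}\label{fields}
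\Sigma:=DW(A-I),\qquad\omega:=\tfrac p2|DR|^{p-2},\qquad
\Lambda:=R^t\big(D\p\,\Sigma^t-2\dv(\omega DR)\big),
\end{equation}
the Euler-Lagrange equations are $\dv(R\Sigma)=0$ and $\Lambda=\Lambda^t$.

Consider $\p=r^{-\beta}Fn$ and $R=R_\theta$, where $F$ and $\theta$ are
functions of $t=\log r$. By equivariance, $\dv(R\Sigma)$ is a multiple of $n$
and $\skw\Lambda$ is a multiple of $N$. The equations are thus equivalent to
those of the reduced energy $\int e^{(3-p)t}\mathcal L\,dt$, where
\[
\mathcal L:=W\big((\dot F-\beta F)\,n\otimes n+cF\,T-sF\,N-yI\big)
+\big(2\dot\theta^2+8(1-c)\big)^{p/2}
\]
and $c:=\cos\theta$, $s:=\sin\theta$, $y:=e^{pt/2}$. Adding the equation
$\dot y=\frac p2y$, we get an autonomous system for
$(F,\theta,\dot F,\dot\theta,y)$, which is smooth for $\theta$ near $\frac\pi2$.

We look for an equilibrium with $y=0$. Put
\[
e:=\tfrac13(k-1)(2c-\beta),\qquad\sigma_n:=2\mu_1F(e-\beta),\qquad
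\sigma_T:=2\mu_1F(e+c),
\]
and $\omega_0:=\frac p2(8-8c)^\beta$. The conditions
$(3-p)\mathcal L_{\dot F}=\mathcal L_F$ and $\mathcal L_\theta=0$ are
\begin{equation}\label{equi}
(1-\beta)\sigma_n=2c\,\sigma_T+4\mu_cFs^2,\qquad
F\sigma_T-2\mu_cF^2c=4\omega_0.
\end{equation}
The first of them reads $(1-\beta)(e-\beta)-2c(e+c)-2\delta s^2=0$, with
$c=\frac\beta2+\frac{3e}{2(k-1)}$. For $e\in[\delta,3\delta]$, its left-hand
side is $e-\beta-2\delta+O(\delta^2)$, with a constant depending only on $k_0$.
For small $\delta$ there is hence a root in this interval, and $0<c\le C\delta$.
This defines $\theta_0$. The second condition then gives $F_0>0$, and
\begin{equation}\label{mu}
\hat\mu:=\mu_cF_0^2=\frac{2\omega_0\delta}{e+c-\delta c}\in[C^{-1},C],\qquad
K:=\mu_1F_0^2=\frac{\hat\mu}\delta.
\end{equation}

The coordinate $y$ is a left eigenvector of the linearized system for the
eigenvalue $\frac p2>0$. Therefore it does not vanish on the unstable subspace,
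and the unstable manifold contains a trajectory with $y>0$. After a shift in
$t$ we have $y=e^{pt/2}$. This gives a solution $U$ of the Euler-Lagrange
equations on a punctured ball, with $(F,\theta)\to(F_0,\theta_0)$ as $r\to0$.
The first and second $t$-derivatives of $F$ and $\theta$ tend to $0$. As $p<3$,
the pair $U$ has finite energy and is a weak solution across the origin. It is
the pair of Theorem~\ref{sing}.

By {\em rescaling with $\rho$\/} we mean passing from $(\p,R)$ to
$(F_0^{-1}\rho^\beta\p(\rho\,\cdot),R(\rho\,\cdot))$. It turns $\rho^{p-3}J$
into
\[
\tilde J(\p,R):=\int\Big(\tilde W(R^tD\p-F_0^{-1}\rho^{p/2}I)+|DR|^p\Big)\,dx,
\qquad\tilde W:=F_0^2W.
\]
We denote the rescaled $U$ by $(\p_0,R_0)$, and let $A_0,\Sigma,\omega,\Lambda$
be its fields \eqref{fields}, formed with $\tilde J$ in place of $J$.

From now on we consider a sequence of parameters as in \eqref{par} with
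$\delta=\delta_j\to0$, and mostly suppress the index $j$. By \eqref{mu},
$K\to\infty$, and we may assume $\hat\mu\to\mu\in(0,\infty)$.

\begin{lemma}[convergence to the model]\label{conv}
There are $r_j>0$ such that, for any choice of the factors $\rho=\rho_j$, the
following holds uniformly on $0<r\le r_j/\rho_j$ as $j\to\infty$:
\begin{gather*}
|R_0-R_*|+r|DR_0-DR_*|+|r^{1+\beta}D\p_0-T|+|r^{2\beta}\omega-1|\to0,\\
r^{1+\beta}\Sigma\to4\mu\,n\otimes n+4T-2\mu N,\qquad
r^p\Lambda\to8\,n\otimes n+(4+2\mu)T.
\end{gather*}
\end{lemma}

{\bf Proof.} All these quantities are invariant under a change of $\rho$. For
fixed $j$ and $r\to0$, they tend to their values at the equilibrium, so it
suffices to consider those. There,
$r^{1+\beta}\Sigma=F_0\sigma_n\,n\otimes n+F_0\sigma_TT-2\hat\mu sN$. As
$j\to\infty$, we have $\theta_0\to\frac\pi2$, and \eqref{equi} gives
$F_0\sigma_T\to4$ and $F_0\sigma_n\to4\mu$. The limit of $\Lambda$ follows from
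this and \eqref{model}.\qed

Let $H$ be the completion of $C_c^\infty(\R^3,\R^{3\times3}\times\R^3)$ in the
norm $\|Dz\|$. Hardy's inequality says $\|z/r\|\le2\|Dz\|$. For
$z=(X,\psi)\in H$ we define $Q:=Q^0+\mu Q^1$ by
\begin{align*}
Q^0(z)&:=\int\Big(|DX|^2-\frac{4|Xn|^2+2|XT|^2}{r^2}+\frac4r\,XT:D\psi\Big)dx,\\
Q^1(z)&:=\int\Big(|D\psi|^2+\frac4r\,Xn\cdot\pd_r\psi\Big)dx.
\end{align*}
Each term other than $|DX|^2$ and $|D\psi|^2$ contains a factor $X/r$. Hence
\begin{equation}\label{gard}
Q(z)\ge C^{-1}\|Dz\|^2-C\|X/r\|^2.
\end{equation}

\begin{lemma}[expansion of the energy]\label{exp}
Let $(\p,R)$ have finite energy and the same boundary values as $(\p_0,R_0)$ on
$B_{r_j/\rho_j}$. Let $z=(X,\psi):=(r^{-\beta}(R-R_0),\p-\p_0)$, extended by
$0$. Then
\[
\tilde J(\p,R)-\tilde J(\p_0,R_0)\ge
Q(z)-o(1)\|Dz\|^2+(K-\hat\mu)\|\sym(A-A_0)\|^2,
\]
where $o(1)\to0$ as $j\to\infty$, independently of $(\p,R)$ and $\rho_j$.
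\end{lemma}

{\bf Proof.} We have $z\in H$ by H\"older's inequality. Let $Y:=R-R_0$. By
convexity, $|DR|^p-|DR_0|^p\ge\omega(2DR_0:DY+|DY|^2)$. The difference of the
$\tilde W$-terms is $\Sigma:(A-A_0)+\tilde W(A-A_0)$, where
\begin{equation}\label{AA}
A-A_0=R_0^tD\psi+Y^tD\p_0+Y^tD\psi.
\end{equation}
By the Euler-Lagrange equations, the terms linear in $(Y,\psi)$ integrate to
$\int\Lambda:R_0^tY$. Since $\Lambda$ is symmetric and
\begin{equation}\label{orth}
\sym(R_0^tY)=-\tfrac12Y^tY,
\end{equation}
this equals $-\frac12\int\Lambda:Y^tY$. Next, $\mu_2\ge\mu_1$ gives
$\tilde W(B)\ge\hat\mu|B|^2+(K-\hat\mu)|\sym B|^2$, and
$|A-A_0|=|D\psi-YA_0|$. So the energy difference is at least
\[
\int\Big(\omega|DY|^2-\tfrac12\Lambda:Y^tY+Y\Sigma:D\psi
+\hat\mu|D\psi-YA_0|^2\Big)dx+(K-\hat\mu)\|\sym(A-A_0)\|^2.
\]
Insert $Y=r^\beta X$, and use Lemma~\ref{conv} and Hardy's inequality. In the
limit, the terms containing $XN$ cancel against $-2\mu XN:D\psi/r$ and
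$-\mu|XT|^2/r^2$, and $Q(z)$ remains.\qed

\section{A calibration for the limit problem}\label{s3}

\begin{proposition}[minimality under the constraint]\label{cal}
Let $z=(X,\psi)\in H$ be such that $R:=R_*+X$ and $\p:=\p_*+\psi$ satisfy
$R\in SO(3)$ and $\sym(R^tD\p)=0$ almost everywhere. Then $Q^0(z)\ge0$ and
$Q^1(z)\ge0$. If both vanish, then $R=R_*(\cdot-a)$ for some $a\in\R^3$.
\end{proposition}

{\bf Proof.} {\em Step 1: the kernel of $D\p$.} Define $w$ and $\gamma_i$ by
$R^t\pd_j\p=e_j\times w$ and $R^t\pd_iR=[\gamma_i]$, and put
$\gamma_{ij}:=\gamma_i\cdot e_j$. Then $|D\p|^2=2|w|^2$ and
$|DR|^2=2|\gamma|^2$. A star marks the same objects for the model. We have
$w_*=n/r$, and $w-w_*$ and $\gamma-\gamma_*$ are in $L^2(\R^3)$.

Since $\pd_i\pd_j\p$ is symmetric in $i,j$, so is the distribution
$e_j\times\pd_iw+\gamma_i\times(e_j\times w)$. Contracting with $\eps_{ijl}$
gives
\[
\delta_{kl}\dv w-\pd_kw_l+w_kt_l-\eps_{ikl}\gamma_{ij}w_j=0,\qquad
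t_l:=\eps_{ijl}\gamma_{ij}.
\]
The trace of this is $2\dv w=-t\cdot w$. Hence $w\in W^{1,1}_{\rm loc}$ and
\begin{equation}\label{Dw}
\pd_kw_l=w_kt_l-\tfrac12(t\cdot w)\delta_{kl}-\eps_{ikl}\gamma_{ij}w_j.
\end{equation}
In particular, $|\nabla\log(\eps+|w|)|\le C|\gamma|$ for all $\eps>0$. As
$w_*\notin L^2$, we have $w\not\equiv0$, and Poincar\'e's inequality lets us
pass to $\eps=0$. Thus $w\ne0$ almost everywhere, and
\[
g:=\log|w|,\qquad\nu:=w/|w|
\]
are in $W^{1,2}_{\rm loc}(\R^3)$.

{\em Step 2: a sum of squares.} At a given point, use a positive orthonormal
basis with $e_3=\nu$, and write
\[
(\gamma_{ij})=\begin{pmatrix}m+d_1&d_2-b&u_1\\d_2+b&m-d_1&u_2\\
v_1&v_2&\tau\end{pmatrix},\qquad u\wedge v:=u_1v_2-u_2v_1.
\]
For the model, $m=b=1/r$ and the other parameters vanish. Equation \eqref{Dw}
becomes
\begin{equation}\label{Dnu}
\begin{gathered}
\pd_1\nu=(b,-\tau,0),\qquad\pd_2\nu=(\tau,b,0),\qquad\pd_3\nu=(-v_2,v_1,0),\\
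\nabla g=(u_2,-u_1,-b).
\end{gathered}
\end{equation}
So $\curl\nu=-(v_1,v_2,2\tau)$, and
\[
\dv(\nu\times\nabla g)=\nabla g\cdot\curl\nu=u\wedge v+2b\tau.
\]
Let $V_i:=(\tr\gamma)\nu_i-\gamma_{ji}\nu_j$, which is $(-v_1,-v_2,2m)$ in our
basis. The identity $\pd_i\gamma_j-\pd_j\gamma_i=-\gamma_i\times\gamma_j$ gives
\begin{align}
\dv V&=-\nu_i(\gamma_i\times\gamma_j)\cdot e_j+\tr\gamma\,\dv\nu
-\gamma_{ji}\pd_i\nu_j\nonumber\\
&=-(u\wedge v+2b\tau)+2b(2m+\tau)-(2mb-2b\tau-u\wedge v)\nonumber\\
&=2b(m+\tau).\label{divV}
\end{align}
Both divergence identities hold in the sense of distributions, as one sees by
mollifying the bounded $W^{1,2}_{\rm loc}$-map $\nu$. With
$Z:=2V-2\nu\times\nabla g$, we have $\dv Z=4mb-2u\wedge v$. Therefore
$|\gamma|^2=\dv Z+S$, where
\[
S:=2(m-b)^2+2d_1^2+2d_2^2+\tau^2+(u_1+v_2)^2+(u_2-v_1)^2.
\]
Note that $S_*=0$.

{\em Step 3: $Q^0(z)=2\int S$.} By \eqref{model},
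$-2r^2\Delta R_*=R_*(8\,n\otimes n+4T)-4T$. Using
$\sym(R_*^tX)=-\frac12X^tX$ and $\pd_rR_*=0$, we get
\[
\int\chi_L(|DR|^2-|DR_*|^2)
=\int\chi_L\Big(|DX|^2-\frac{4|Xn|^2+2|XT|^2+4X:T}{r^2}\Big).
\]
The constraint implies $RT:D\p=0$, that is, $X:T/r+N:D\psi+XT:D\psi=0$. Since
$\dv(\chi_LN/r)=0$, we may replace $-4X:T/r^2$ by $4XT:D\psi/r$. The integral
thus tends to $Q^0(z)$ as $L\to\infty$. By Step~2 it also equals
$2\int\chi_LS-2\int\chi_L'\,(Z-Z_*)\cdot n$, and we have to show that the last
term tends to $0$.

As $|\nu-n|\le2r|w-w_*|$, the function
\[
h:=|\gamma-\gamma_*|+|DX|+r^{-1}(|\nu-n|+|X|)
\]
is in $L^2(\R^3)$. By \eqref{Dw}, $|\nabla g+n/r|\le Ch$. Consequently,
\[
(\nu\times\nabla g)\cdot n=\big((\nu-n)\times(\nabla g+n/r)\big)\cdot n
=O(rh^2).
\]
From $\nu\cdot n=1-\frac12|\nu-n|^2$ and $(\gamma_*)_{ji}n_i=0$, we also get
$V\cdot n=\Gamma(R)+O(rh^2)$. Here
$\Gamma(R):=\frac12\sum_e[e]:R^t\pd_eR$, and $\sum_e$ always denotes a sum over
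an orthonormal basis of $n^\perp$. Integration by parts on spheres gives
\[
\int_{\pd B_r}(\Gamma(R)-\Gamma(R_*))
=\int_{\pd B_r}\Big(\frac1r\,R_*^tX:E(n)+O(|X||DX|)\Big)
\]
with an equivariant matrix field $E$. Such a field is a linear combination of
$n\otimes n$, $T$, and $N$. The coefficient of $N$ vanishes, because
$\Gamma(R_\theta)=2\sin\theta/r$ is stationary at $\theta=\frac\pi2$. So $E$ is
symmetric and $R_*^tX:E=O(|X|^2)$. Altogether,
\[
\Big|\int\chi_L'\,(Z-Z_*)\cdot n\Big|\le C\int_{B_L\setminus B_{L/2}}h^2\to0.
\]

{\em Step 4: $Q^1(z)=\int|Rw-w|^2$.} We use Lin's null Lagrangian
$P(\p):=(\dv\p)^2-\tr((D\p)^2)$. The cofactor matrix of $D\p$ is
$Rw\otimes w$, so $|D\p|^2-P(\p)=2|w|^2-2w\cdot Rw=|Rw-w|^2$. This vanishes
for the model. Moreover,
\[
P(\p)-P(\p_*)=\dv\Big(\frac2r(2\psi-T\psi)+\psi\dv\psi-D\psi\,\psi\Big),
\]
and $\Delta\p_*=-2n/r^2$. As $L\to\infty$, it follows that
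\begin{align*}
\int\chi_L|Rw-w|^2
&=\int\chi_L|D\psi|^2
+4\int\Big(\frac{\chi_L}{r^2}+\frac{\chi_L'}r\Big)n\cdot\psi+o(1)\\
&=\int\chi_L\Big(|D\psi|^2-\frac4r\,n\cdot\pd_r\psi\Big)+o(1).
\end{align*}
The constraint gives $(n+Xn)\cdot\pd_r\psi=0$, and the claim follows.

{\em Step 5: equality.} Assume $S=0$ and $R\nu=\nu$. Differentiation yields
$R(\gamma_i\times\nu+\pd_i\nu)=\pd_i\nu$. For $i=3$, the left-hand side is $0$
by \eqref{Dnu}, so $v=0$ and then $u=0$. For $i=1$, we get $-bRe_2=be_1$. Hence
$R=\nu\otimes\nu+[\nu]$ wherever $b\ne0$.

Now $D\nu=b(I-\nu\otimes\nu)$, $\nabla g=-b\nu$, and $V=2b\nu$. By
\eqref{divV}, $-\Delta g=b^2\ge0$, so $g$ is locally bounded from below.
Therefore $e^{-g}\nu=w/|w|^2$ is in $W^{1,2}_{\rm loc}$, with derivative
$e^{-g}b\,I$. A map whose derivative is everywhere a multiple of $I$ is affine.
Since $w-w_*\in L^2$, this forces $w/|w|^2=x-a$ for some $a$. Thus
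$\nu=(x-a)/|x-a|$ and $b=1/|x-a|$, and we conclude $R=R_*(\cdot-a)$.\qed

\section{Stability under the linearized constraint}\label{s4}

The linearization of the two constraints of Proposition~\ref{cal} is
\[
\CC z:=\big(r^{-1}\sym(R_*^tX),\ \sym(R_*^tD\psi+r^{-1}X^tT)\big).
\]
We measure it in the weak norm
$\wn G^2:=\int_0^\infty\|G(r\,\cdot)\|_{L^1(S^2)}^2\,r^2dr\le4\pi\|G\|^2$.

\begin{lemma}[coercivity]\label{lin}
There is $C=C(\mu)$ such that $Q(z)+C\wn{\CC z}^2\ge C^{-1}\|Dz\|^2$ for all
$z\in H$.
\end{lemma}

{\bf Proof.} As $L^1(S^2)\subset H^{-2}(S^2)$, we may replace $L^1$ by $H^{-2}$
in the weak norm. Take the Fourier transform of $r^{1/2}z$ with respect to
$\log r$. It replaces $r\pd_r$ by a number $\lambda$ with
$\re\lambda=-\frac12$. The forms $Q^0,Q^1,Q$ become Hermitian forms
$q^0_\lambda,q^1_\lambda,q_\lambda$ on complex valued
$\zeta=(X,\psi)\in W^{1,2}(S^2)$, and $\CC$ becomes an operator $\CC_\lambda$.
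By Plancherel's theorem, it suffices to prove
\[
q_\lambda(\zeta)+C\|\CC_\lambda\zeta\|_{H^{-2}}^2\ge C^{-1}\|\zeta\|_\lambda^2,
\qquad\|\zeta\|_\lambda^2:=\|\nabla\zeta\|^2+|\lambda|^2\|\zeta\|^2,
\]
uniformly in $\lambda$. If this fails, there are $\lambda_i$ and $\zeta_i$ with
$\|\zeta_i\|_{\lambda_i}=1$, $\limsup q_{\lambda_i}(\zeta_i)\le0$, and
$\CC_{\lambda_i}\zeta_i\to0$ in $H^{-2}$. As in \eqref{gard}, $\|\zeta_i\|$ is
bounded from below, so $\lambda_i$ is bounded. By Rellich's theorem we obtain
$\lambda$ and $\zeta\ne0$ with $\CC_\lambda\zeta=0$ and $q_\lambda(\zeta)\le0$.
We show that this is impossible.

The first constraint says $X=[\eta]R_*$ for a vector field $\eta$. The second
says that $R_*^t(\nabla\psi+\lambda\psi\otimes n-[\eta]T)$ is skew-symmetric.
Its normal component gives $\lambda\,\psi\cdot n=0$. The tracefree symmetric
part of its tangential block shows that $\psi$ is a conformal Killing field on
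$S^2$. So $\psi=y_1\times n+Ty_2$ with $y_1,y_2\in\mathbb C^3$, and for
$e\perp n$,
\begin{equation}\label{Dpsi}
\pd_e\psi=(y_1\cdot n)Ne-(y_2\cdot n)e-(\psi\cdot e)n.
\end{equation}
The remaining components give $\eta\cdot n=y_1\cdot n$ and
$T\eta=N\psi-\lambda\psi$. That is,
\[
\eta=y_1+a\times n+Tb,\qquad a:=-(y_2+\lambda y_1),\qquad b:=-\lambda y_2.
\]
In particular, $\psi\ne0$.

We have $Xn=\psi+\lambda N\psi$, hence
$\re(Xn\cdot\overline{\lambda\psi})=-\frac12|\psi|^2$. Also
$\|\nabla\psi\|^2=2\|\psi\|^2$ by \eqref{Dpsi}. Therefore
\[
q^1_\lambda(\zeta)=|\lambda|^2\|\psi\|^2>0.
\]
For $q^0_\lambda$, we use $\pd_eR_*=[e+Ne]R_*$ and
$|[\eta][\xi]|^2=|\eta|^2|\xi|^2+|\eta\cdot\xi|^2$ for real $\xi$. The terms of
order zero in $|DX|^2$ are then $4|\eta\cdot n|^2+6|T\eta|^2$, which equals
$4|Xn|^2+2|XT|^2$. This leaves
\[
q^0_\lambda(\zeta)=\re\int_{S^2}\Big(2|\lambda\eta|^2+2|\nabla\eta|^2
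+2\sum_e\big(\eta\times(e+Ne)\big)\cdot\pd_e\bar\eta
+4\sum_e(\eta\times Ne)\cdot\pd_e\bar\psi\Big).
\]
The derivative $\pd_e\eta$ is given by \eqref{Dpsi} with $a,b$ in place of
$y_1,y_2$. Further, $\eta\times e=(\eta\cdot n)Ne+(N\eta\cdot e)n$ and
$\eta\times Ne=-(\eta\cdot n)e+(\eta\cdot e)n$. Up to the common factor
$\frac{8\pi}3$, the four terms integrate to
\begin{gather*}
|\lambda|^2\big(|y_1|^2+2|a|^2+2|y_1+b|^2\big),\qquad 4|a|^2+4|b|^2,\\
4\re(y_1\cdot\bar a)-2|a|^2-2|b|^2,\qquad
-4\re(y_1\cdot\bar a)-4\re(b\cdot\bar y_2).
\end{gather*}
Adding them and using $\re\lambda=-\frac12$, we find
\[
\frac3{8\pi}\,q^0_\lambda(\zeta)
=|\lambda|^2\big(|y_1|^2+2|a|^2+2|y_1+b-y_2|^2\big)+2|a+b|^2\ge0.
\]
So $q_\lambda(\zeta)>0$, a contradiction.\qed

\section{Minimality of the example}\label{s5}

We now prove Theorem~\ref{sing}. If it is false, there is a sequence of
parameters with $\delta_j\to0$ such that $U$ is not the unique minimizer on any
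ball around $0$. We pass to a subsequence whenever necessary. Constants $C$ do
not depend on $j$.

{\em Step 1: choosing the center.} Let $L=L_j\ge j$ be a large number to be
fixed below, and rescale with $\rho_j:=r_j/L$. Then $U_0=(\p_0,R_0)$ is defined
on $B_L$. By assumption there is $U_1=(\p_1,R_1)\ne U_0$ with $U_1=U_0$ outside
$B_1$ and $\tilde J(U_1)\le\tilde J(U_0)$.

For $|a|\le\eps_1L$, with $\eps_1\le\frac1{100}$ depending only on $\chi$, the
map $\Phi_a(x):=x+\chi_L(x)a$ is a diffeomorphism of $B_L$. It is the identity
near $\pd B_L$ and a translation on $B_{L/2}$. Hence
\[
\tilde J(U_1\circ\Phi_a)-\tilde J(U_1)
=\tilde J(U_0\circ\Phi_a)-\tilde J(U_0).
\]
Scaling back to $B_{r_j}$ shows that this has the form $L^{3-p}h_j(a/L)$, with
$h_j$ independent of $L$. The function $h_j$ is smooth, because the integrand
changes only away from the singularity. It is also rotationally symmetric, and
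$h_j(0)=0$. So the difference is at most $C_jL^{1-p}|a|^2$, and we can fix $L$
so large that
\begin{equation}\label{shift}
\tilde J(U_1\circ\Phi_a)-\tilde J(U_0)\le|a|^2/j.
\end{equation}

Let $a_j$ minimize the continuous function
\[
d(a):=\int_{B_L}|R_1\circ\Phi_a-R_0|^2\,r^{-p}\,dx,\qquad|a|\le\eps_1L.
\]
Clearly $d(a_j)\le d(0)\le C$. On the shell $2<r/(1+|a|)<3$ we have
$R_1\circ\Phi_a=R_0(\cdot+a)$. The map $a'\mapsto R_*(\cdot+a')$ is an
injective immersion of $\overline{B_1}$ into $L^2(B_3\setminus B_2)$. By the
$C^1$-convergence in Lemma~\ref{conv} and scaling, we therefore get
\[
d(a)\ge C^{-1}|a|^2(1+|a|)^{1-p}.
\]
It follows that $|a_j|\le C$ and $|a_j|^2\le Cd(a_j)$. If $d(a_j)=0$, then
$a_j=0$ and $R_1=R_0$, and strict convexity in $\p$ gives $U_1=U_0$. So
$\ell_j:=d(a_j)^{1/(3-p)}\in(0,C]$.

We now replace $\rho_j$ by $\ell_j\rho_j$, and keep the notation $U_0$ and
$\tilde J$ for the new scale. The domains $B_{L_j/\ell_j}$ exhaust $\R^3$. Let
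$(\p_j,R_j)$ be the rescaled $U_1\circ\Phi_{a_j}$, and let
$z_j=(X_j,\psi_j)$ and $A_j$ belong to it as in Lemma~\ref{exp}. Both $d$ and
the energy are multiplied by $\ell_j^{p-3}$. So \eqref{shift} gives
\[
\|X_j/r\|=1,\qquad\tilde J(\p_j,R_j)-\tilde J(U_0)\le C/j.
\]
Using Lemma~\ref{exp}, \eqref{gard}, and $K\to\infty$, we infer
\begin{equation}\label{bounds}
\|Dz_j\|\le C,\qquad\|\sym(A_j-A_0)\|\to0,\qquad\limsup_{j\to\infty}Q(z_j)\le0.
\end{equation}

{\em Step 2: the weak limit.} We may assume $z_j\rightharpoonup z=(X,\psi)$ in
$H$, and $R_j\to R:=R_*+X\in SO(3)$ almost everywhere. We can pass to the weak
limit in $A_j-A_0=R_j^tD\psi_j+(R_j-R_0)^tD\p_0$, locally away from $0$. This
shows $\sym(R^tD(\p_*+\psi))=0$. So Proposition~\ref{cal} applies to $z$.

{\em Step 3: the remainder.} Let $y_j:=z_j-z\rightharpoonup0$. Then
$Q(z_j)=Q(z)+Q(y_j)+o(1)$. Rellich's theorem and $|X_j|\le Cr^{-\beta}$ imply
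$(X_j-X)/r\to0$ in $L^2$ on every ball. Hence, if $t_j\to\infty$ slowly enough,
\begin{equation}\label{slow}
\|(X_j-X)/r\|_{L^2(B_{2t_j})}+\|y_j/r\|_{L^2(B_{2t_j}\setminus B_{t_j})}\to0.
\end{equation}
Put $\vartheta_j:=1-\chi_{2t_j}$. All terms of $Q$ except the two positive ones
contain the matrix component divided by $r$. Thus \eqref{slow} gives
$Q(y_j)\ge Q(\vartheta_jy_j)-o(1)$.

We claim $\wn{\CC(\vartheta_jy_j)}\to0$. By \eqref{slow} and $\CC z\in L^2$, it
is enough to consider $\vartheta_j\CC z_j$. Lemma~\ref{conv}, \eqref{AA},
\eqref{orth}, and \eqref{bounds} show that
\[
|\CC z_j|\le|R_j-R_0|\,\big(|X_j|/r+|D\psi_j|\big)+G_j,\qquad\|G_j\|\to0.
\]
Integration along rays gives
$\|X_j(r\,\cdot)\|_{L^2(S^2)}\le r^{-1/2}\|DX_j\|$. For $r\ge t_j$ we therefore
have
\[
\|(R_j-R_0)(r\,\cdot)\|_{L^2(S^2)}\le Cr^{\beta-1/2}\le Ct_j^{-1/4}.
\]
The claim follows from the Cauchy-Schwarz inequality on each sphere.

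Now Lemma~\ref{lin} and \eqref{bounds} yield
\[
0\ge Q(z)+C^{-1}\limsup_{j\to\infty}\|D(\vartheta_jy_j)\|^2.
\]
By Proposition~\ref{cal}, both terms vanish, and $R=R_*(\cdot-a')$ for some
$a'$. Moreover, Hardy's inequality and \eqref{slow} give $X_j/r\to X/r$
strongly in $L^2(\R^3)$.

{\em Step 4: a better center.} For large $j$, the vector $a_j+\ell_ja'$ is
admissible in Step~1. Let $\hat R_j$ be the rescaled
$R_1\circ\Phi_{a_j+\ell_ja'}$. By the choice of $a_j$,
\begin{equation}\label{last}
\int|\hat R_j-R_0|^2\,r^{-p}\,dx\ge1.
\end{equation}
For $r<L_j/(3\ell_j)$ we have $\hat R_j=R_j(\cdot+a')$, which converges to $R_*$
almost everywhere. So the part of the integral over any fixed ball $B_t$ tends
to $0$. For $r\ge L_j/(3\ell_j)$, both $\hat R_j(x)$ and $R_j(x)$ are values of
$R_0$, taken at points of norm comparable to $r$ and at distance at most $|a'|$
from each other. Since $|DR_0|\le C/r$, these two descriptions give, for
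$t>2|a'|+1$,
\[
\int_{r>t}|\hat R_j-R_0|^2\,r^{-p}\,dx
\le C\int_{r>t/2}\frac{|X_j|^2}{r^2}\,dx+\frac{C|a'|^2}t.
\]
By the strong convergence of $X_j/r$, this is small for large $t$, uniformly in
$j$. That contradicts \eqref{last}, and Theorem~\ref{sing} is proven.\qed

\section{Full regularity for comparable constants}\label{s6}

We now allow $f,M\in L^\infty$ and prove Theorem~\ref{reg}. Instead of a
monotonicity formula for $J$, we use a linear estimate for $\p$ that holds for
any measurable $R$. It rests on the following inequality of Koshelev's type
\cite{Ko}, whose short proof we include.

\begin{lemma}[weighted estimate]\label{wt}
Let $\Pi$ be the orthogonal projection of $L^2(\R^3,\R^3)$ onto the gradients,
and let $0\le\alpha<3$. Then
\[
\int|\Pi G|^2r^{-\alpha}\,dx\le M_\alpha^2\int|G|^2r^{-\alpha}\,dx,\qquad
M_\alpha^2:=1+\frac{32\alpha^2}{(9-\alpha^2)^2}.
\]
\end{lemma}

{\bf Proof.} By density, let $G\in C_c^\infty(\R^3\setminus\{0\})$. Write
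$\Pi G=\nabla u$ and expand in spherical harmonics. In degree $0$, $\Pi$ has
norm $1$. Let $Y$ be a spherical harmonic with eigenvalue $m\ge2$. The
corresponding part of $u$ is $O(r)$ at $0$ and $O(r^{-2})$ at infinity, so we
can take Mellin transforms on the line $\re\lambda=\frac{\alpha-1}2$. The
divergence free tangential part of $G$ does not contribute. For
$u=r^\lambda\hat uY$ and $G=r^{\lambda-1}(G_1Yn+m^{-1/2}G_2\nabla_{S^2}Y)$, the
equation $\Delta u=\dv G$ reads
\[
(\lambda(\lambda+1)-m)\,\hat u=(\lambda+1)G_1-\sqrt m\,G_2.
\]
The squared norm of the multiplier is thus
\[
\frac{(|\lambda|^2+m)(|\lambda+1|^2+m)}{|\lambda(\lambda+1)-m|^2}
=1+\frac{m\alpha^2}{|\lambda(\lambda+1)-m|^2}
\le1+\frac{m\alpha^2}{(m+\frac{1-\alpha^2}4)^2},
\]
which is largest for $m=2$.\qed

In what follows, all balls lie in a fixed compact subset of $\Omega$, and
constants may depend on that set and on the minimizer $(\p,R)$.

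\begin{lemma}[Morrey bound]\label{mor}
Under the assumptions of Theorem~\ref{reg}, and if $p\le3$, there is
$\sigma\in(0,1)$ such that $\int_{B_r(x_0)}|D\p|^2\,dx\le Cr^{3-p+\sigma}$.
\end{lemma}

{\bf Proof.} The equation for $\p$ is
$\dv(\mathbb AD\p)=\dv(\mu_2R)+\frac12f$, where
$\mathbb AG:=\frac12R\,DW(R^tG)$ is symmetric with eigenvalues
$\mu_1,\mu_c,\mu_2$. The operator
$\mathbb B:=\mathrm{id}-2\mathbb A/(\mu_{\max}+\mu_{\min})$ has norm
$q:=\frac{\kappa-1}{\kappa+1}$. Condition \eqref{kosh} is equivalent to
$qM_{3-p}<1$, and for $p=3$ that inequality always holds. So $qM_\alpha<1$ for
some $\alpha=3-p+\sigma$.

Let $v$ be $\p$ times a cutoff function which is $1$ near our compact set.
Writing the terms of order zero as the divergence of the gradient of their
Newton potential, we get $\Delta v=\dv(\mathbb BDv+G)$. Here $G\in L^2(\R^3)$ is
bounded near the compact set. So $Dv=\Pi(\mathbb BDv+G)$. The Neumann series
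for this equation converges in $L^2$ and, by Lemma~\ref{wt}, also with the
weight $|x-x_0|^{-\alpha}$. Hence $\int|Dv|^2|x-x_0|^{-\alpha}\,dx\le C$.\qed

{\bf Proof of Theorem~\ref{reg}.} Assume first $p\le3$. Keeping $\p$ fixed and
using Lemma~\ref{mor}, we find that $R$ is almost minimizing:
\begin{equation}\label{alm}
e(r):=\int_{B_r(x)}|DR|^p\le\int_{B_r(x)}|D\tilde R|^p+Cr^{3-p+\sigma}
\end{equation}
for all $SO(3)$-valued $\tilde R$ with the same boundary values.

{\em Step 1: $r^{p-3}e(r)\to0$ at every point.} This is trivial for $p=3$. For
$p<3$, comparison with the homogeneous extension in \eqref{alm} gives
\begin{equation}\label{mon}
\frac d{dr}\big(r^{p-3}e(r)+Cr^\sigma\big)
\ge r^{p-3}\int_{\pd B_r(x)}|\pd_rR|^p.
\end{equation}
The error in \eqref{alm} disappears under blow-up. By Luckhaus' compactness
argument \cite{Lu}, a sequence of blow-ups of $R$ at $x$ thus converges strongly
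in $W^{1,p}_{\rm loc}$ to a minimizing $p$-harmonic map into $SO(3)$. The limit
is radially constant by \eqref{mon}. Its singular set is discrete \cite{HL}, so
it is continuous away from $0$. As in \cite[Lemma~6.1]{Ga}, it lifts to a
radially constant map into $S^3$. The lift is minimizing, because the covering
$S^3\to SO(3)$ is a local homothety. Minimizing $p$-harmonic maps $B^3\to S^3$
are continuous in the interior, by \cite{SU} for $p=2$ and by
\cite[Theorem~1.1]{MMT} for $2<p<3$. Hence the limit is constant, which proves
the claim.

{\em Step 2: H\"older continuity.} There are $\eps_0>0$ and $\eta\in(0,\sigma)$
such that each $g:S^2\to SO(3)$ with $E:=\int|\nabla g|^p\le\eps_0$ has an
$SO(3)$-valued extension to $B_1$ of energy at most $E/(3-p+\eta)$. To see this
for $p=2$, take the harmonic extension, whose energy is at most $E/2$. For
$p>2$, take $\bar g+r^t(g-\bar g)$, with the mean value $\bar g$ and a small
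$t>0$. By Poincar\'e's inequality, its energy is at most
$(1+Ct^2)E/(3-p+tp)$. Both extensions are uniformly close to $SO(3)$ if
$\eps_0$ is small, since $W^{1,2}(S^2)\subset BMO$ and
$W^{1,p}(S^2)\subset C^0$ for $p>2$. Projecting them to $SO(3)$ therefore costs
only a factor close to $1$.

By Step~1 and \eqref{mon} (or by $DR\in L^3$ if $p=3$), we have
$(3-p+\eta)e(r)\le\eps_0r^{3-p}$ for all small $r$ and all centers near a given
point. This implies
\[
(3-p+\eta)\,e(r)\le re'(r)+Cr^{3-p+\sigma}
\]
for almost all small $r$. Indeed, the inequality is immediate if
$r^{p-2}e'(r)>\eps_0$, and otherwise we use the extension above in \eqref{alm}.
Integration gives $e(r)\le Cr^{3-p+\eta}$, so $R$ is locally H\"older continuous
by Morrey's theorem. For $p>3$, this holds by the Sobolev embedding.

{\em Step 3: the exponents.} Now let $p\ge2$ be arbitrary and
$R\in C^{0,\alpha_0}_{\rm loc}$. Schauder theory \cite[Theorem~5.19]{GM} gives
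$D\p\in C^{0,\alpha_0}_{\rm loc}$, since the bounded function $f$ is locally the
divergence of a field that is H\"older continuous with any exponent below $1$.
The equation for $R$ then implies
\[
|\dv(|DR|^{p-2}DR)|\le C(|DR|^p+1).
\]
Let $h$ be the $\R^{3\times3}$-valued $p$-harmonic function on $B_r(x)$ with the
boundary values of $R$. By the convex hull property, $|R-h|\le Cr^{\alpha_0}$.
Testing both equations with $R-h$ gives
$\int|DR-Dh|^p\le Cr^{\alpha_0}(e(r)+r^3)$. Together with Uhlenbeck's estimate
$\sup_{B_{r/2}}|Dh|^p\le Cr^{-3}\int_{B_r}|Dh|^p$ from \cite{Uh}, this yields
\[
e(\rho)\le C\big((\rho/r)^3+r^{\alpha_0}\big)e(r)+Cr^3\qquad(0<\rho<r).
\]
The usual iteration shows $e(r)\le C_\eps r^{3-\eps}$ for all $\eps>0$. Thus
$R\in C^{0,\alpha}_{\rm loc}$ for all $\alpha<1$, and Schauder theory gives the
same for $D\p$.\qed

\end{document}
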